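\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}^m(K)}
\newcommand{\J}{\mathcal{J}^m(K)}
\newcommand{\Jr}{\mathcal{J}^m_{\mathrm{rec}}(K)}
\newcommand{\Bf}{\mathcal{B}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}[Def]{Example}
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}

\title{Smooth approximation of jets on compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, for every compact set $K\subseteq\R^d$ and every order $m$, that a continuous jet which satisfies Whitney's conditions merely pointwise is a uniform limit of jets of smooth functions. For $m=1$ this is the density theorem of Frerick, Loosveldt and Wengenroth. For the remainder of the function itself, any order above the Hausdorff dimension of $K$ is already enough, and this threshold is sharp. We also characterize the compact sets with $C^1(K)=C^1(\R^d|K)$.
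\end{abstract}

\maketitle

\section{Introduction}

Taylor's formula makes sense on every subset of $\R^d$ and can serve there as a definition of differentiability. Such a definition is much easier to use if the resulting functions can be approximated, together with their derivatives, by smooth functions on the whole space. We investigate how much of Taylor's formula is needed for this.

Let $K\subseteq\R^d$ be compact and $m\ge1$. A \emph{jet} of order $m$ on $K$ is a family $f=(f^\alpha)_{|\alpha|\le m}$ of continuous real functions on $K$. We put $|f|(y)=\max_\alpha|f^\alpha(y)|$ and use the norm $\max_K|f|$. A smooth function $g$ on $\R^d$ is identified with the jet $(\partial^\alpha g|_K)_\alpha$, and $\A$ denotes the closure of these smooth jets. The Taylor polynomials and remainders of $f$ are
\[
P_xf(y)=\sum_{|\alpha|\le m}\frac{f^\alpha(x)}{\alpha!}(y-x)^\alpha
\quad\text{and}\quad
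R^\alpha f(x,y)=f^\alpha(y)-\partial^\alpha(P_xf)(y).
\]
Let $\J$ be the space of jets which satisfy, for all $|\alpha|\le m$,
\begin{equation}
R^\alpha f(x,y)=o(|x-y|^{m-|\alpha|})\quad\text{as $K\ni y\to x$, for every fixed $x\in K$.}\tag{$W_\alpha$}
\end{equation}
We give $C^m(K)=\{f^0:f\in\J\}$ the quotient norm. By Whitney's extension theorem \cite{Whi34}, $f$ is the jet of a function in $C^m(\R^d)$ if and only if all conditions $(W_\alpha)$ hold uniformly in $x$. The space $C^m(\R^d|K)$ of restrictions is in general smaller than $C^m(K)$.

Frerick, Loosveldt and Wengenroth \cite[Theorem 4.2]{FLW20} proved that smooth jets are always dense in $\mathcal J^1(K)$, so that $C^1(\R^d|K)$ is dense in $C^1(K)$. They represent an annihilating functional by a vector field of measures and decompose it into curves with a theorem of Smirnov \cite{Smi94}. A streamlined proof of that theorem, and a related approximation theorem of Havin and Smirnov, can be found in \cite{RW24}. This method is tied to derivatives of first order.

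We show that $\J\subseteq\A$ for all $m$ and all compact $K$. The proof uses no curves and is elementary. Our main result is that $(W_0)$ can moreover be replaced by
\begin{equation}\label{holder}
R^0f(x,y)=O(|x-y|^s)\quad\text{as $K\ni y\to x$, for every fixed $x\in K$,}
\end{equation}
with any $s$ larger than the Hausdorff dimension $\dim K$. In particular, any $s>d$ will do, however large $m$ is.

These exponents are sharp. For $1\le s<\min\{m,d\}$ approximation can fail on a set of dimension exactly $s$, even with $o$ instead of $O$ in \eqref{holder}. For $m\ge3$ and $d\ge2$ it can fail on a set of dimension one if the conditions $(W_\alpha)$ are relaxed at a single point by an arbitrarily small power of $|x-y|$. One borderline case, $s=d$ with $2\le d<m$, remains undecided, see Remark \ref{rem:open}.

Instead of $\J$ one may consider, as is customary for complex derivatives \cite{BF05}, the larger space $\Jr$ of \emph{recursive} jets. Here one only requires, for $|\alpha|<m$ and every $x\in K$, that $f^\alpha$ be differentiable at $x$ relative to $K$ with derivative $(f^{\alpha+e_i}(x))_{i\le d}$. Our results show that smooth jets are dense in $\Jr$ for all $K\subseteq\R^d$ precisely when $m=1$ or $d=1$.

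\bigskip

Section 2 collects some facts about the set of points near which a jet cannot be approximated. Section 3 contains the density theorem for $\J$, Section 4 the version with \eqref{holder}, and Section 5 the examples. In Section 6 we treat recursive jets and characterize the equality $C^1(K)=C^1(\R^d|K)$ in all dimensions. The latter problem was solved in \cite{FLW20} for $d=1$ and left open for $d\ge2$.

\section{Localization}

For a jet $f$ and $\Phi=\Phi(y,t)\in C^\infty(\R^d\times\R)$ we define the jet $\Phi[f]$ by the formal chain rule,
\[
\Phi[f]^\alpha(y)=\partial_z^\alpha\big(\Phi(z,P_yf(z))\big)\big|_{z=y}.
\]
It depends continuously on $f$ and on $\Phi$, and it is smooth if $f$ is. Hence $f\in\A$ implies $\Phi[f]\in\A$. The choice $\Phi(y,t)=\varphi(y)t$ gives the product $\varphi f$ of Leibniz' rule.

The \emph{singular set} $S(f)$ consists of those $x\in K$ which have no neighbourhood in $K$ on which $f$ agrees with an element of $\A$. It is compact.

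\begin{Prop}\label{prop:local}
\begin{enumerate}[(a)]
\item If $S(f)=\emptyset$, then $f\in\A$.
\item If $\partial_t\Phi=0$ near $\{(x,f^0(x)):x\in S(f)\}$, then $\Phi[f]\in\A$.
\end{enumerate}
\end{Prop}

\begin{proof}
In (a) there are a finite smooth partition of unity $(\varphi_i)$ on $K$ and $g_i\in\A$ with $f=\sum\varphi_ig_i$. In (b) we have $S(\Phi[f])\subseteq S(f)$. Near a point $x\in S(f)$ the jet $\Phi[f]$ agrees with the smooth function $\Phi(\cdot,f^0(x))$. Thus $S(\Phi[f])=\emptyset$.
\end{proof}

As in the classical proof of the Looman--Menchoff theorem \cite[Chapter VI]{Sak37}, we gain uniformity by applying Baire's theorem to the singular set.

\begin{Prop}\label{prop:baire}
Let $k_0\in\{0,1\}$ and let $f\notin\A$ satisfy $(W_\alpha)$ for $|\alpha|\ge k_0$. There are $0\le\varphi\in\Dd(\R^d)$ with $\varphi f\notin\A$ and $M>0$ such that, with $E=S(f)\cap\supp\varphi$ and $\sup\emptyset=0$, the functions
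\[
\eps_r(y)=\sup\left\{\frac{|R^\alpha f(x,y)|}{|x-y|^{m-|\alpha|}}:\ k_0\le|\alpha|\le m,\ x\in E,\ 0<|x-y|<r\right\}
\]
are bounded by $M$ and tend to $0$ pointwise on $K$ as $r\to0$. If \eqref{holder} holds, we can also achieve $|R^0f(x,y)|\le M|x-y|^s$ for $x\in E$ and $y\in K$.
\end{Prop}

\begin{proof}
For $M=1,2,\ldots$ consider the set of $x\in S(f)$ such that $|R^\alpha f(x,y)|\le M|x-y|^{m-|\alpha|}$ for all $y\in K$ and $|\alpha|\ge k_0$. If \eqref{holder} holds, require $|R^0f(x,y)|\le M|x-y|^s$ as well. These sets are closed and cover $S(f)\ne\emptyset$. One of them therefore contains a non-empty set $S(f)\cap U$ with $U$ open. Take $0\le\varphi\in\Dd(U)$ equal to $1$ near a point of $S(f)$. This point is singular for $\varphi f$, so $\varphi f\notin\A$.

Expanding the polynomial $\partial^\alpha(P_yf-P_xf)$ at $x$ gives
\[
R^\alpha f(x,y)=-\sum_{|\alpha'|\le m-|\alpha|}R^{\alpha+\alpha'}f(y,x)\frac{(y-x)^{\alpha'}}{\alpha'!}.
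\]
Hence $\eps_r(y)\to0$ follows from the conditions $(W_{\alpha+\alpha'})$ at the point $y$.
\end{proof}

The functions $\eps_r$ are lower semicontinuous and thus measurable. In the situation of the proposition we fix some further notation. By the theorems of Hahn--Banach and Riesz there are a linear functional $T$ on the space of all jets and a finite positive measure $\mu$ on $K$ with
\begin{equation}\label{T}
T|_{\A}=0,\qquad T(\varphi f)=1,\qquad |T(g)|\le\int|g|\,d\mu\quad\text{for all jets $g$.}
\end{equation}
Choose $0\le\chi\in\Dd(\R^d)$ with $\diam\supp\chi<1$ and $\sum_j\chi(\cdot-j)=1$, where $j$ runs through a lattice, and put $\chi_{r,j}(y)=\chi(y/r-j)$. The supports of these functions have bounded overlap, uniformly in $r$. Let $I_r$ be the finite set of those $j$ for which $\supp\chi_{r,j}$ meets $E$. For $j\in I_r$ we pick a point $x$ in this intersection and write $P_{r,j}=P_xf$. Note that $\sum_{j\in I_r}\chi_{r,j}=1$ near $E$.

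\section{Density of restrictions}

Gluing Taylor polynomials with a partition of unity is Whitney's device, and it is proposed in \cite[Section 4]{FLW20} for sets with enough short paths. It works for all compact sets if it is only used near a suitable part of the singular set.

\begin{Thm}\label{thm:dense}
For every compact $K\subseteq\R^d$ and every $m\ge1$ we have $\J\subseteq\A$. In particular, $C^m(\R^d|K)$ is dense in $C^m(K)$.
\end{Thm}

\begin{proof}
Suppose that $f\in\J\setminus\A$. With the notation of Section 2 for $k_0=0$ we put
\[
g_r=\varphi\sum_{j\in I_r}\chi_{r,j}\,(f-P_{r,j}),\qquad 0<r\le1.
\]
Since $\varphi\,(1-\sum_{j\in I_r}\chi_{r,j})$ vanishes near $S(f)$, Proposition \ref{prop:local}(b) gives $\varphi f-g_r\in\A$, so that $T(g_r)=1$. On $K\cap\supp\chi_{r,j}$ the component of index $\alpha$ of $f-P_{r,j}$ is bounded by $\eps_rr^{m-|\alpha|}$, and $|\partial^\alpha(\varphi\chi_{r,j})|\le Cr^{-|\alpha|}$. Leibniz' rule yields $|g_r|\le C\eps_r$ with $C$ independent of $r$. Therefore $1\le C\int\eps_r\,d\mu$, which contradicts the dominated convergence theorem.
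\end{proof}

\section{Remainders of lower order}

If $f^\alpha=0$ for all $\alpha\ne0$, condition \eqref{holder} with $s>\dim K$ forces $f^0(K)$ to be a null set. This is a simple result of Morse--Sard type, compare \cite{Nor86}, and it makes $f^0$ a uniform limit of locally constant functions. For a general jet there is no single function to which this argument applies. We use instead the differences $f^0-P_xf$ on balls of smaller and smaller radii $r$, and we slice their ranges into intervals of length about $r^m$. An annihilating functional cannot distinguish well between neighbouring slices, whereas $K$ is too small to meet them all. The passage from one scale to the next is organized as a Bellman function argument.

\begin{Thm}\label{thm:main}
Let $K\subseteq\R^d$ be compact and let $f$ be a jet of order $m$ which satisfies $(W_\alpha)$ for all $\alpha\ne0$ and \eqref{holder} for some $s>\dim K$. Then $f\in\A$.
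\end{Thm}

\begin{proof}
By Theorem \ref{thm:dense} we may assume $s\le m$. Fix $q\in(0,1)$ with $qs>\dim K$. We suppose that $f\notin\A$ and use the notation of Section 2 for $k_0=1$. As $T$ annihilates smooth functions of $y$, the formula
\[
\sigma(\partial_t\Phi)=T(\Phi[f])
\]
defines a continuous linear functional $\sigma$ on $C^\infty(\R^d\times\R)$. It takes the value $1$ at the function $(y,t)\mapsto\varphi(y)$. By Proposition \ref{prop:local}(b), its support lies in the graph of $f^0|_{S(f)}$.

We will choose $L\ge3$, $\eta\in(0,1)$ and $r_0\in(0,1)$, in this order. Put
\[
r_n=r_0L^{-n},\qquad h_n=\eta r_n^m,\qquad \Theta=1+\eps_{r_0}/\eta,\qquad d\nu=\Theta^m\,d\mu.
\]
Whatever $\eta$ is, we take $r_0$ so small that $\nu(K)\le\mu(K)+1$. Constants $C$ do not depend on $L,\eta,r_0$ or on the objects constructed below, and constants $C_L$ may depend in addition on $L$. For $x\in E$ and $y\in K$ with $|x-y|<r_n$ we have
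\begin{equation}\label{rem}
|R^\alpha f(x,y)|\le\eps_{r_0}(y)\,r_n^{m-|\alpha|}\le h_n\big(\Theta(y)/r_n\big)^{|\alpha|}\qquad(\alpha\ne0).
\end{equation}

\emph{Step 1: Pieces and their children.}
Fix $\gamma\in\Dd(\R)$ with $0\le\gamma\le1$, support in $[-1,1]$ and integral $1$. Let $\gamma_n(t)=h_n^{-1}\gamma(t/h_n)$ and
\[
\tilde\beta_n=\gamma_{n+1}*\gamma_{n+1}*\gamma_{n+2}*\gamma_{n+2}*\cdots,\qquad \beta_n=\gamma_n*\tilde\beta_n,
\]
so that $\tilde\beta_n=\gamma_{n+1}*\beta_{n+1}$. These are smooth probability densities, obtained by dilation with the factor $h_n$ from densities which depend only on $L$. Since $3h_{n+1}\le h_n$, the support of $\beta_n$ lies in $[-2h_n,2h_n]$ and that of $\tilde\beta_n$ in $[-3h_{n+1},3h_{n+1}]$.

A \emph{piece of level $n$} is a pair $v=(\psi,Q)$ where $Q-P_{r_n,j}$ is constant for some $j\in I_{r_n}$ and $\psi\ge0$ is smooth with support in $\supp\varphi\cap\supp\chi_{r_n,j}$. For $a\in\R$ we put
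\begin{align*}
\sigma_v&=\sigma\big(\psi(y)\beta_n(t-Q(y))\big),&
E_v&=E\cap\supp\psi\cap\{|f^0-Q|\le2h_n\},\\
\sigma_{v,a}&=\sigma\big(\psi(y)\tilde\beta_n(t-Q(y)-a)\big),&
E_{v,a}&=E_v\cap\{|f^0-Q-a|\le3h_{n+1}\}.
\end{align*}
If $\sigma_v\neq0$, then $E_v\ne\emptyset$. With $\Psi_k=(r_n/\Theta)^k\sum_{|\alpha|=k}|\partial^\alpha\psi|$ for $0\le k\le m$, we also define
\[
\nu_v=\int\psi\,\beta_n(f^0-Q)\,d\nu,\qquad
w_{v,k}=\frac1{h_n}\int_{\{|f^0-Q|\le2h_n\}}\Psi_k\,d\nu.
\]
The \emph{children} of $v$ are the pieces $u=(\psi',Q')$ of level $n+1$ given by
\[
Q'=P_{r_{n+1},j}+c,\qquad \psi'=\gamma_n(a)\,\psi\,\chi_{r_{n+1},j}\,\gamma_{n+1}(Q'-Q-a),
\]
where $|a|\le h_n$, $j\in I_{r_{n+1}}$ and $c\in\R$. They satisfy $E_u\subseteq E_{v,a}$. We abbreviate $\int\sum_j\int\ldots dc\,da$ by $\int\ldots du$. For fixed $a$ we have
\[
\sum_j\int\psi'(y)\beta_{n+1}(t-Q'(y))\,dc=\gamma_n(a)\psi(y)\tilde\beta_n(t-Q(y)-a)\sum_j\chi_{r_{n+1},j}(y).
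\]
The last sum is at most $1$, and it equals $1$ near $E$. Together with $\beta_n=\gamma_n*\tilde\beta_n$ this gives
\begin{equation}\label{add}
\sigma_v=\int\gamma_n(a)\sigma_{v,a}\,da,\qquad
\gamma_n(a)\sigma_{v,a}=\sum_j\int\sigma_u\,dc,\qquad
\int\nu_u\,du\le\nu_v.
\end{equation}

\emph{Step 2: Two estimates.}
Let $|a|\le h_n$. Since $\beta_n$ and $\tilde\beta_n$ have the same integral, $\sigma_{v,a}-\sigma_v=T(\Phi[f])$ for a function $\Phi(y,t)=\psi(y)H((t-Q(y))/h_n)$, where $H$ has support in $[-2,2]$ and $\|H\|_{C^m}\le C_L$. The jet $\Phi[f]$ vanishes where $|f^0-Q|>2h_n$. Elsewhere \eqref{rem} and the chain rule give $|\Phi[f]|\le C_L(\Theta/r_n)^m\sum_k\Psi_k$. As $r_n^{-m}=\eta/h_n$, we obtain from \eqref{T}
\begin{equation}\label{inv}
|\sigma_{v,a}-\sigma_v|\le C_L\,\eta\sum_{k=0}^mw_{v,k}.
\end{equation}

Next let $\Psi_k'$ be the functions belonging to a child $u$. At points of $K\cap\supp\psi'$ and for $0<|\alpha|\le m$, the derivative $\partial^\alpha(Q'-Q)$ is a difference of two remainders. By \eqref{rem} it is bounded by $2h_n(\Theta/r_n)^{|\alpha|}$. Leibniz' rule thus yields, on $K$,
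\[
\Psi_k'\le\frac{\gamma_n(a)}{h_{n+1}}\Big(L^{-k}\Psi_k+C_L\sum_{i<k}\Psi_i\Big).
\]
Fix $y\in K$ and put $\tau=f^0(y)-Q(y)$. The point $y$ contributes to $w_{u,k}$ only for a bounded number of indices $j$, for $c$ in an interval of length $4h_{n+1}$, and for $|a-\tau|\le3h_{n+1}$. Its contribution to $\int w_{u,k}\,du$, before integration with respect to $\nu$, is therefore at most
\[
C\gamma^*(\tau)\Big(L^{-k}\Psi_k(y)+C_L\sum_{i<k}\Psi_i(y)\Big),\quad\text{where }
\gamma^*(\tau)=\max_{|a-\tau|\le3h_{n+1}}\gamma_n(a).
\]
We have $\gamma^*\le1/h_n$, and $\gamma^*(\tau)=0$ for $|\tau|>2h_n$. Moreover, $\beta_n(\tau)$ is an average of $\gamma_n$ over $\{|a-\tau|\le3h_{n+1}\}$ and $|\gamma_n'|\le C/h_n^2$, so that $\gamma^*(\tau)\le\beta_n(\tau)+C/(Lh_n)$. Using the last bound for $k=0$ and the first one for $k\ge1$, we get
\[
\int w_{u,0}\,du\le C\nu_v+\frac CLw_{v,0},\qquad
\int w_{u,k}\,du\le\frac CLw_{v,k}+C_L\sum_{i<k}w_{v,i}.
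\]
Put $w_v=\sum_k\lambda^kw_{v,k}$, where $\lambda=\lambda(L)\in(0,1)$ satisfies $mC_L\lambda\le1/L$. The last two inequalities and \eqref{inv} then give
\begin{equation}\label{two}
\int w_u\,du\le C_0\Big(\nu_v+\frac{w_v}L\Big)\quad\text{and}\quad|\sigma_{v,a}-\sigma_v|\le A_1\eta\,w_v\quad(|a|\le h_n),
\end{equation}
with $C_0$ a constant of type $C$ and $A_1$ a constant of type $C_L$. We now fix $L$ so large that
\[
C_0/\sqrt L\le1/2\quad\text{and}\quad3L^{(q-1)/2}\le1/2.
\]

\emph{Step 3: A covering of $E$.}
Let $v=(\psi,Q)$ have level $n$, and let $x\in E$ be the point chosen for the polynomial $P_{r_n,j}$. For $z,z'\in E_v$ the difference $(f^0-Q)(z')-(f^0-Q)(z)$ equals
\[
R^0f(z,z')+\sum_{0<|\alpha|\le m}R^\alpha f(x,z)\frac{(z'-z)^\alpha}{\alpha!},
\]
and its modulus is at most $M|z-z'|^s+CMr_n^{m-1}|z-z'|$. Since $r_n^{m/s}\le r_n$, there is $\kappa>0$, independent of $n$ and $v$, such that this is at most $h_{n+1}$ whenever $|z-z'|\le\kappa r_n^{m/s}$.

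For finitely many closed balls $D_i$ of positive diameter which cover $E$, and for $X\subseteq E$, put
\[
p_n(X)=\bigg(\sum_{D_i\cap X\ne\emptyset}\Big(\frac{\diam D_i}{\kappa r_n^{m/s}}\Big)^{qs}\bigg)^{1/(2m)}.
\]
As $E$ is compact and $\dim E<qs$, we can choose the balls (after $\eta$, $r_0$ and $\kappa$) such that $p_0(E)\le1/2$. Write $p_v=p_n(E_v)$ and $p_{v,a}=p_{n+1}(E_{v,a})$. From $p_{n+1}=L^{q/2}p_n$ we get, for every child $u$ with parameter $a$,
\begin{equation}\label{p1}
p_u\le p_{v,a}\le\sqrt L\,p_v.
\end{equation}
Suppose that $p_v<1$. Every $D_i$ which meets $E_v$ then has diameter less than $\kappa r_n^{m/s}$. Hence it meets $E_{v,a}$ only for $a$ in an interval of length $7h_{n+1}$, and the integral of $\gamma_n$ over such an interval is at most $7L^{-m}$. Thus $\int\gamma_n(a)p_{v,a}^{2m}\,da\le7L^{m(q-1)}p_v^{2m}$. By Jensen's inequality and the choice of $L$,
\begin{equation}\label{p2}
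\int\gamma_n(a)\,p_{v,a}\,da\le p_v/2\qquad\text{if }p_v<1.
\end{equation}

\emph{Step 4: Good pieces.}
Let $A_2=2A_1C_0\sqrt L$, write $t^+=\max\{t,0\}$, and define
\[
\Bf(v,p)=(1-p)^+\sigma_v^+-\eta\,(A_1p\,w_v+A_2\nu_v).
\]
This is decreasing in $p\ge0$. We call $v$ \emph{good} if $\Bf(v,p_v)>0$. A good piece satisfies $p_v<1$ and $\sigma_v>\eta A_2\nu_v\ge0$, and in particular $E_v\neq\emptyset$. Hence there is no good piece of level $n$ once $\kappa r_n^{m/s}<\min_i\diam D_i$. We reach a contradiction by finding good pieces of all levels.

The pieces $v=(\varphi\chi_{r_0,j},P_{r_0,j}+c)$ of level $0$ satisfy
\[
\sum_j\int\sigma_v\,dc=1\quad\text{and}\quad\sum_j\int(w_v+\nu_v)\,dc\le C\nu(K)\le C_1,
\]
where $C_1$ does not depend on $\eta$. We choose $\eta$ with $\eta(A_1+A_2)C_1<1/2$. Then $\sum_j\int\Bf(v,1/2)\,dc>0$. Since $p_v\le1/2$, one of these pieces is good.

Now let $v$ be any good piece. By \eqref{add}, \eqref{two} and \eqref{p2},
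\[
\int(1-p_{v,a})^+\sigma_u^+\,du\ge\int\gamma_n(a)(1-p_{v,a})\sigma_{v,a}^+\,da
\ge\sigma_v-\frac{p_v}2(\sigma_v+\eta A_1w_v).
\]
By \eqref{add}, \eqref{two}, \eqref{p1} and the choice of $L$ and $A_2$,
\[
\int(A_1p_{v,a}w_u+A_2\nu_u)\,du\le\frac{p_v}2(A_2\nu_v+A_1w_v)+A_2\nu_v.
\]
We subtract $\eta$ times the second inequality from the first and use $\eta A_2\nu_v\le\sigma_v$. This gives
\[
\int\Bf(u,p_{v,a})\,du\ge\Bf(v,p_v)>0.
\]
As $p_u\le p_{v,a}$, some child of $v$ is good.
\end{proof}

\section{Sharpness}

In both examples below we bound a functional of the lower derivatives of a smooth function by its derivatives of order $m$ on $K$. Such a bound persists in $\A$, and we exhibit a jet which violates it. That higher derivatives may control a function better than the lengths of paths suggest was found by Zobin \cite{Zob98} for a related extension problem.

For a jet $g$ we write $\tilde P_xg$ for the Taylor polynomial of order $m-1$ and $[g]_X=\max_{|\alpha|=m}\sup_X|g^\alpha|$. If $g$ is smooth, the derivative of $\tilde P_xg(p)$ with respect to $x_i$ is $\sum_{|\alpha|=m-1}\partial^{\alpha+e_i}g(x)(p-x)^\alpha/\alpha!$. For a piecewise smooth arc $\Gamma$ from $x$ to $x'$ and $p\in\R^d$ we thus have
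\begin{equation}\label{arc}
|\tilde P_{x'}g(p)-\tilde P_xg(p)|\le C\,[g]_\Gamma\int_\Gamma|z-p|^{m-1}\,|dz|.
\end{equation}

The function in the first example is built like Whitney's function which is not constant on a connected set of critical points \cite{Whi35}, see also \cite{Nor89}. The additional feature is that each increment occurs at $m$ places, which are the nodes of a difference formula.

\begin{Ex}\label{ex:one}
Let $1\le s<\min\{m,d\}$. There are a connected compact set $K\subseteq\R^d$ with $\dim K=s$ and a function $u$ on $K$ with $u(y)-u(x)=o(|x-y|^s)$ as $y\to x$ for every $x\in K$, such that $f=(u,0,\ldots,0)\notin\A$.
\end{Ex}

\begin{proof}
For a closed ball $D$ with centre $z$ and radius $r$, we call $z^\pm=z\pm re_d$ its north and south pole and put $\Lambda_D(g)=\tilde P_{z^+}g(z)-\tilde P_{z^-}g(z)$. Let $B$ be the closed unit ball, and fix a closed ball $V$ such that $V,2V,\ldots,mV$ are disjoint subsets of $\frac12B$.

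Let $N$ be large and $\rho=2N^{-1/s}$. Since $s<m$ we have $2^mN\rho^m\le1/2$. Since $s<d$, the ball $V$ contains $N$ disjoint closed balls of radius $\rho$, with centres $p_1,\ldots,p_N$. The closed balls $B_{k,l}$ with centres $lp_k$ and radius $\rho$, where $1\le k\le N$ and $1\le l\le m$, are then disjoint and lie in $\frac12B$.

There are disjoint piecewise smooth arcs $G_0,\ldots,G_N\subseteq B$ with the following properties. The south pole of $B_{k,l}$ lies on $G_{k-1}$ and its north pole on $G_k$. The south pole of $B$ lies on $G_0$ and its north pole on $G_N$. No other point of the arcs belongs to $\partial B$ or to a ball $B_{k,l}$. Indeed, such arcs exist in a model consisting of $N+1$ horizontal segments, one above the other, with $m$ small balls touching each two consecutive ones, and with the outer segments prolonged to the poles of $B$. We carry the model over by a diffeomorphism of $B$ which is the identity near $\partial B$ and maps each model ball onto the corresponding $B_{k,l}$ by a translation and a dilation. It is obtained by shrinking the balls, moving them one at a time (here we use $d\ge2$), and inflating them again.

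Let $g$ be smooth, $G=\bigcup G_k$ and $q_k=\tilde P_{x_k}g$ for some $x_k\in G_k$. By \eqref{arc}, up to errors bounded by a constant times $[g]_G$, we have $\Lambda_B(g)=\sum_k(q_k-q_{k-1})(0)$ and $\Lambda_{B_{k,l}}(g)=(q_k-q_{k-1})(lp_k)$. Every polynomial $q$ of degree less than $m$ satisfies $q(0)=\sum_{l=1}^m(-1)^{l-1}\binom mlq(lp_k)$. Hence
\begin{equation}\label{step}
|\Lambda_B(g)|\le2^mN\max_{k,l}|\Lambda_{B_{k,l}}(g)|+C_N[g]_G.
\end{equation}

Choose large integers $N_n\to\infty$ which grow so slowly that $N_n+C_{N_n}=O(n+1)$. The only ball of generation $0$ is $B$. Into each ball of generation $n$ we put a translated and dilated copy of the above pattern for $N=N_n$, and the small balls of these copies form generation $n+1$. With $\theta_n=(N_0\cdots N_{n-1})^{-1}$, generation $n$ consists of $m^n/\theta_n$ balls whose radius $r_n$ satisfies $r_n^s=2^{sn}\theta_n$.

Let $Z$ be the set of points which lie in a ball of every generation, and let $K$ be the union of $Z$ and all the arcs. The balls of generation $n$ together with the earlier arcs form a connected compact set. These sets decrease to $K$, so $K$ is compact and connected. The set $Z$ is covered by $(2^sm)^nr_n^{-s}$ balls of radius $r_n$, and $r_n^{1/n}\to0$. Thus $\dim Z\le s$, and $\dim K\le s$ because $s\ge1$.

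For smooth $g$ let $M_n$ be the maximum of $r_n^{-m}|\Lambda_D(g)|$ over the balls $D$ of generation $n$. This sequence is bounded by Taylor's theorem, and rescaling \eqref{step} gives $M_n\le M_{n+1}/2+C_{N_n}[g]_K$. Therefore
\begin{equation}\label{ineq}
|\Lambda_B(g)|\le\sum_{n=0}^\infty2^{-n}C_{N_n}[g]_K=C[g]_K,
\end{equation}
and this extends to all $g\in\A$.

To define $u$ we assign the interval $[0,1]$ to $B$. If a ball of generation $n$ has the interval $[t,t+\theta_n]$, we set $u=t+k\theta_{n+1}$ on its copy of $G_k$ and assign $[t+(k-1)\theta_{n+1},t+k\theta_{n+1}]$ to its copies of $B_{k,1},\ldots,B_{k,m}$. This is consistent at the poles. For $x\in Z$ let $u(x)$ be the common point of the intervals of the balls $D_0\supseteq D_1\supseteq\cdots$ which contain $x$.

The family of arcs is locally finite outside $Z$, so $u$ is locally constant on $K\setminus Z$. For $x\in Z$ and $y\in K\cap D_n\setminus D_{n+1}$ we have $|x-y|\ge r_{n+1}/2$, because $x\in D_{n+2}$. Thus
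\[
|u(y)-u(x)|\le\theta_n=N_n2^{-s(n+1)}r_{n+1}^s\le N_n2^{-sn}|x-y|^s,
\]
and $N_n2^{-sn}\to0$. Finally, $\Lambda_B(f)=1$ and $[f]_K=0$, so $f\notin\A$ by \eqref{ineq}. Theorem \ref{thm:main} now shows $\dim K\ge s$.
\end{proof}

\begin{Rmk}\label{rem:thick}
If one gives up the value of $\dim K$, the set can be made the closure of its interior, so that derivatives are unique. For $x\in K\setminus Z$ let $r(x)>0$ be the distance from $x$ to $Z\cup\{u\ne u(x)\}$. Closed balls $\overline B(x,r(x)/3)$ which belong to different values of $u$ are disjoint. Add to $K$ a family of such balls which covers $K\setminus Z$ and is locally finite outside $Z$, and extend $u$ as a constant to each ball. The estimate at $z\in Z$ persists, because $|x-z|\le\frac32|y-z|$ for $y\in\overline B(x,r(x)/3)$.
\end{Rmk}

\begin{Rmk}\label{rem:open}
Let $m,d\ge2$. Consider the assertion that, on all compact subsets of $\R^d$, the conditions $(W_\alpha)$ for $\alpha\neq0$ and the pointwise estimate $R^0f(x,y)=o(|x-y|^s)$ imply $f\in\A$. We have shown that it is true if $s\ge m$ or $s>d$, and false if $s<\min\{m,d\}$. We have not been able to decide the remaining case $s=d<m$. A counterexample would need $\dim K=d$.
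\end{Rmk}

One might expect that on sets of small dimension the conditions $(W_\alpha)$ with $\alpha\ne0$ can be weakened along with $(W_0)$. This is not so.

\begin{Ex}\label{ex:two}
Let $m\ge3$, $d\ge2$ and $m-1<s<m$. Put $\ell=1$ if $d\ge3$ and $\ell=\lceil m/3\rceil$ if $d=2$. There are a connected compact set $K\subseteq\R^d$ with $0\in K$ and $\dim K=1$ and a jet $f\in\Jr\setminus\A$ which is locally smooth on $K\setminus\{0\}$, satisfies $(W_\alpha)$ for $|\alpha|>\ell$, and satisfies $R^\alpha f(0,y)=O(|y|^{s-|\alpha|})$ for $|\alpha|\le\ell$.
\end{Ex}

\begin{proof}
Let $k=m$ if $d\ge3$ and $k=3$ if $d=2$. Then $k\ell\ge m$ and $\ell\le m-2$. We identify $\R$ with the first axis, and we regard polynomials in one variable as functions of the first coordinate. Put
\[
F(\xi)=(\xi+1)\cdots(\xi+\ell)\quad\text{and}\quad F_n(\xi)=\rho^{sn}F(\xi/\rho^n).
\]
For $1\le j\le k$ the coefficients of $F_j$ tend to $0$ with $\rho$. We can thus fix $0<\rho<1/(2\ell+2)$ such that $F_0-F_j$ has degree $\ell$ and $\ell$ distinct zeros $\xi_{j,1},\ldots,\xi_{j,\ell}$ in $(-\ell-1,-1/2)$. For $j<j'$ a common zero of $F_0-F_j$ and $F_0-F_{j'}$ would be a zero of $F_j-F_{j'}$, hence of the form $\rho^j\xi_{j'-j,i}$, and these points lie outside that interval. So all the points $\rho^n\xi_{j,i}$ with $n\in\Z$ are distinct.

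We need smooth arcs $\Gamma_{j,i}\subseteq\R^d\setminus\{0\}$ from $1$ to $\rho^j$ through $\xi_{j,i}$ such that the arcs $\rho^n\Gamma_{j,i}$ meet only in common endpoints. For $d\ge3$ they exist by general position. For $d=2$ we identify $\R^2$ with $\mathbb C$ and start with the segment $[\rho,1]$ and the spirals $\rho^{jt}\exp(2\pi\sqrt{-1}\,t)$, $0\le t\le1$, for $j=2,3$. Their dilates by powers of $\rho$ meet only in endpoints. We replace each of the three arcs by $\ell$ nearby ones with the same endpoints. Then we move an interior point of each arc to its $\xi_{j,i}$ by the lift of an isotopy of the torus $(\mathbb C\setminus\{0\})/\rho^{\Z}$ which keeps the class of $1$ fixed.

For small $\delta>0$ let $N=\lceil\delta^{-m}\rceil$. We replace the part of $\Gamma_{j,i}$ inside $B(\xi_{j,i},\delta)$ by a zigzag arc in this ball which has length at most $CN\delta$ and contains $N$ disjoint segments of length $\delta/2$. Here and below, $C$ does not depend on $\delta$. The new arc $\Gamma_{j,i}^\delta$ satisfies
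\begin{equation}\label{cheap}
\int_{\Gamma^\delta_{j,i}}|z-\xi_{j,i}|^{m-1}\,|dz|\le C.
\end{equation}
It carries a locally smooth jet $\tau$ which is $0$ before the zigzag and $1$ after it, with $0\le\tau^0\le1$ and $|\tau^\alpha|\le C\delta^{m-|\alpha|}$ for $\alpha\ne0$: let $\tau$ rise by $1/N$ along each of the $N$ segments and be locally constant elsewhere. The jet $h=F_0+\tau\,(F_j-F_0)$ is bounded by $C$. Since $|F_j-F_0|\le C\delta$ on the zigzag, it satisfies $|h^\alpha|\le C\delta$ for $|\alpha|>\ell$.

Let $K$ consist of $0$ and the arcs $\rho^n\Gamma_{j,i}^{\delta\rho^n}$ for $n\ge0$. On such an arc put $f^\alpha(y)=\rho^{(s-|\alpha|)n}h^\alpha(y/\rho^n)$ with the corresponding $h$, and put $f^\alpha(0)=0$. Then $f=F_n$ near the point $\rho^n$, and
\[
|f^\alpha(y)|\le C|y|^{s-|\alpha|}\ \text{ for }|\alpha|\le\ell,\qquad
|f^\alpha(y)|\le C\delta|y|^{s+1-|\alpha|}\ \text{ for }|\alpha|>\ell.
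\]
As $s-\ell>1$ and $s+1>m$, this gives the asserted regularity of $f$, and also $[f]_K\le C\delta$. It remains to show that $f\notin\A$ for small $\delta$.

For a jet $g$ on $K$ consider the polynomials $q_n(\xi)=\tilde P_{\rho^n}g(\rho^n\xi)$ in one variable, which have degree less than $m$, and put $U_n(g)=(q_n,\ldots,q_{n+k-1})$. If $g$ is smooth, \eqref{arc} and \eqref{cheap} give
\[
|q_{n+j}(\rho^{-j}\xi_{j,i})-q_n(\xi_{j,i})|\le C\rho^{mn}[g]_K.
\]
Select $m$ of the $k\ell$ pairs $(j,i)$. Define a linear map on $k$-tuples of polynomials of degree less than $m$ by $A(p_0,\ldots,p_{k-1})=(p_1,\ldots,p_k)$, where $p_k$ is determined by the interpolation conditions $p_k(\rho^{-j}\xi_{j,i})=p_{k-j}(\xi_{j,i})$ for the selected pairs. Then, for smooth $g$,
\begin{equation}\label{recur}
|U_{n+1}(g)-AU_n(g)|\le C\rho^{mn}[g]_K.
\end{equation}
The vector $U_0(f)=(F,\rho^sF,\ldots,\rho^{(k-1)s}F)$ does not depend on $\delta$. By the choice of the $\xi_{j,i}$ it is an eigenvector of $A$ with eigenvalue $\rho^s$. Let $\Pi$ be the spectral projection for this eigenvalue.

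If $g$ is a homogeneous polynomial of degree $b<m$, then \eqref{recur} gives $AU_n(g)=\rho^bU_n(g)$. Since $b\ne s$, this implies $\Pi U_n(g)=0$. For any smooth $g$ we may thus subtract $\tilde P_0g$ and obtain $\Pi U_n(g)=O(\rho^{mn})$. On the range of $\Pi$, the inverse of $A$ has spectral radius $\rho^{-s}<\rho^{-m}$. Therefore
\[
\Pi U_0(g)=-\sum_{n=0}^\infty A^{-n-1}\Pi\big(U_{n+1}(g)-AU_n(g)\big),
\]
and \eqref{recur} yields $|\Pi U_0(g)|\le C[g]_K$. This inequality extends to $\A$, and it fails for $f$ when $\delta$ is small.
\end{proof}

\section{Comparison}

We finally compare $\J$ with the larger space of recursive jets and, for $m=1$, with the smaller space of restrictions. Let $\dist_K(x,y)\in[0,\infty]$ be the infimum of the lengths of all paths in $K$ from $x$ to $y$. As in \cite{FLW20}, $K$ is \emph{pointwise Whitney regular} if $\dist_K(x,y)=O(|x-y|)$ as $y\to x$ for every $x\in K$. We use the mean value inequality \cite[Proposition 2.1]{FLW20}: if $dg$ is a derivative of $g\in C^1(K)$, the increment of $g$ along a rectifiable path in $K$ is at most its length times the supremum of $|dg|$ on the path.

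\begin{Thm}
The inclusion $\Jr\subseteq\A$ holds for all compact $K\subseteq\R^d$ if and only if $m=1$ or $d=1$. For pointwise Whitney regular $K$ it holds for all $m$ and $d$.
\end{Thm}

\begin{proof}
For $m,d\ge2$ the jet of Example \ref{ex:one} is recursive and does not belong to $\A$. For $m=1$ we have $\Jr=\J$, and Theorem \ref{thm:dense} applies. The same equality holds if $K$ is pointwise Whitney regular. Indeed, $R^\alpha f(x,\cdot)$ vanishes at $x$ and has the derivative $(R^{\alpha+e_i}f(x,\cdot))_i$, so $(W_\alpha)$ follows from the mean value inequality by downward induction on $|\alpha|$.

Let $d=1$, $f\in\Jr$ and $\eps>0$. Each component of $K$ is a point or an interval, and on it $f$ is the jet of a $C^m$-function. Hence there is a polynomial $g$ with $|f-g|<\eps$ on this component, and thus on an open and closed subset of $K$ containing it. Finitely many of these subsets cover $K$. We make them disjoint and glue the polynomials with cut-off functions.
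\end{proof}

The equality $C^1(K)=C^1(\R^d|K)$ with equivalent norms is characterized in \cite[Theorem 5.1]{FLW20}. For the equality as sets, short paths are only needed between points which are much closer to each other than to the point at which they accumulate. For $d=1$, condition (d) below is the condition on the gaps of $K$ in \cite[Theorem 6.1]{FLW20}.

\begin{Thm}
For a compact set $K\subseteq\R^d$ the following are equivalent.
\begin{enumerate}[(a)]
\item Every element of $\mathcal J^1(K)$ is the jet of a function in $C^1(\R^d)$.
\item $C^1(K)=C^1(\R^d|K)$.
\item Every function in $C^1(K)$ is Lipschitz continuous.
\item For every $\xi\in K$ there is $C_\xi>0$ such that all $x,y\in K$ close enough to $\xi$ satisfy
\[
\min\{\dist_K(x,y),|x-\xi|\}\le C_\xi|x-y|.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c).

Assume (d) and let $f\in\mathcal J^1(K)$. By Whitney's theorem and compactness, (a) follows if $R^0f(x_n,y_n)=o(|x_n-y_n|)$ whenever $x_n\ne y_n$ tend to a common limit $\xi$. After subtracting $P_\xi f$ we may assume that the jet vanishes at $\xi$. We then have to show $f^0(y_n)-f^0(x_n)=o(|x_n-y_n|)$. For those $n$ with $\dist_K(x_n,y_n)\le C_\xi|x_n-y_n|$, this follows from the mean value inequality and the continuity of the derivative. For the other large $n$ we have $|x_n-\xi|+|y_n-\xi|\le(2C_\xi+1)|x_n-y_n|$, and it follows from $f^0(y)=o(|y-\xi|)$.

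Now assume that (d) fails at $\xi$. We can choose $x_n,y_n\in K$ for $n\ge2$ such that, with $t_n=|x_n-\xi|$,
\[
a_n=\min\{\dist_K(x_n,y_n),t_n\}>n^2|x_n-y_n|\quad\text{and}\quad t_{n+1}<t_n/4.
\]
The balls $B_n=B(x_n,t_n/2)$ are disjoint and $y_n\in B_n$. As in \cite[Section 3]{FLW20}, we smooth the geodesic distance of a neighbourhood of $K$. For fixed $n$, the open $\eps$-neighbourhood $\Omega$ of $K$ satisfies $\dist_\Omega(x_n,y_n)\ge a_n/3$ if $\eps$ is small. Otherwise the Arzel\`a--Ascoli theorem would give a path in $K$ from $x_n$ to $y_n$ of length at most $a_n/3$. The function $(a_n/3-\dist_\Omega(x_n,\cdot))^+$ is locally $1$-Lipschitz on $\Omega$, and it vanishes at $y_n$ and outside $B(x_n,t_n/3)$. By convolution we get a smooth function $g_n$ near $K$ with support in $B_n$ and
\[
0\le g_n\le t_n,\qquad|dg_n|\le1,\qquad g_n(x_n)-g_n(y_n)\ge a_n/4.
\]
The sum $g=\sum_ng_n/n$ is locally finite on $K\setminus\{\xi\}$. On $K\cap B_n$ it satisfies $|g(y)|\le2|y-\xi|/n$ and $|dg|\le1/n$. Thus $g\in C^1(K)$, with derivative $0$ at $\xi$. But $g(x_n)-g(y_n)\ge n|x_n-y_n|/4$, so (c) fails.
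\end{proof}

\end{document}
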